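\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\X}{{\mathscr X}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\Pf}{\noindent{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Extrapolation for multiple operator integrals]{Multiple operator integrals, Haagerup tensor products, and extrapolation of Schatten--von Neumann estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aleksandrov and Peller found the Schatten--von Neumann estimates satisfied by multiple operator integrals with integrands in the Haagerup tensor product of $L^\infty$ spaces. We replace their assumption on the integrand by a single Schatten--von Neumann estimate; their theorem is the case of the operator norm. We then determine, endpoints included, all pairs of H\"older tuples of exponents for which one estimate implies the other.
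\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

The calculus of double operator integrals goes back to Daletskii and Krein and was made into a systematic theory by Birman and Solomyak, see \cite{BS}. Higher order problems of perturbation theory require the integrals
\begin{equation}\label{moi}
W=\int\cdots\int\Psi(x_1,\dots,x_m)\,dE_1(x_1)T_1\,dE_2(x_2)\cdots T_{m-1}\,dE_m(x_m),\qquad m\ge3.
\end{equation}
Peller \cite{Pe1} treated integrands in the integral projective tensor product of $L^\infty$ spaces. For them $W$ obeys the same H\"older inequalities as the product $T_1\cdots T_{m-1}$.

Juschenko, Todorov and Turowska \cite{JTT} passed to the larger Haagerup tensor product, where only some of these inequalities survive. For $m=3$, Aleksandrov, Nazarov and Peller \cite{ANP} proved H\"older's inequality for $T_1\in\bS_p$, $T_2\in\bS_q$ with $1/p+1/q\le1/2$. The main theorem of Aleksandrov and Peller \cite[Theorem 3.1]{AP} says that, for every $m\ge3$,
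\begin{equation}\label{AP}
\|W\|_s\le\|\Psi\|_{\rm h}\,\|T_1\|_p\|T_2\|\cdots\|T_{m-2}\|\,\|T_{m-1}\|_q,\qquad p,q\ge2,\quad\frac1s=\frac1p+\frac1q.
\end{equation}
Here $\|\cdot\|_p$ is the norm of $\bS_p$ and $\|\cdot\|_{\rm h}$ is the Haagerup norm. They also showed that the exponents are optimal for this class of integrands. The estimate remains a basic tool for functions of noncommuting operators, see \cite{Pe2}.

By \cite{JTT} and Coine \cite{C}, $\Psi$ lies in the Haagerup tensor product exactly when $W$ satisfies the operator norm estimate for spectral measures of arbitrary multiplicity. So \eqref{AP} is an extrapolation theorem: the estimate with all exponents infinite implies estimates with other exponents. Its proof depends on factorizing $\Psi$. The purpose of this paper is to find out what follows from an estimate with \emph{arbitrary} exponents, when no such factorization is given.

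In \S\,3 we prove two extrapolation theorems. Theorem \ref{A} starts from any H\"older estimate with values in $\bS_r$, $r\ge2$, has constant $1$, and reduces to \eqref{AP} when $r=\infty$. Theorem \ref{B} gives the exact H\"older exponent as long as the target exponent stays above $2$. For $m=3$ it says that a single estimate
$$
\bS_{p_1}\times\bS_{p_2}\to\bS_r,\qquad\frac1r=\frac1{p_1}+\frac1{p_2}<\frac12,
$$
implies all the estimates
$$
\bS_p\times\bS_q\to\bS_s,\qquad p\le p_1,\quad q\le p_2,\quad\frac1s=\frac1p+\frac1q<\frac12.
$$

In \S\S\,4--5 we show that these theorems give \emph{all} implications between H\"older estimates with exponents in $[1,\infty]$, for every $m\ge3$ (Theorem \ref{C}). In the situation above with $r<\infty$, the only further implications are $\bS_2\times\bS_\infty\to\bS_2$ when $p_2=\infty$, and its mirror image when $p_1=\infty$. Thus the part $s>2$ of \eqref{AP} is a general property of multiple operator integrals, while the part $s<2$ is peculiar to the Haagerup tensor product. Consequences related to Haagerup-like tensor products are given in \S\,6.

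\section{\bf Preliminaries on multiple operator integrals}

Let $E_j$ be a spectral measure on $\X_j$ acting on a separable Hilbert space, and let $\mu_j$ be a finite measure with the same null sets. By multiplicity theory we may take the Hilbert space to be $L^2(\Omega_j)$, where $\Omega_j\subset\X_j\times\N$ and $E_j(\Delta)$ is multiplication by the indicator of $\Delta\times\N$. We regard $\Psi\in L^\infty(\mu_1\times\dots\times\mu_m)$ as a function on $\Omega_1\times\dots\times\Omega_m$. For Hilbert--Schmidt operators $T_j$, identified with their kernels, the operator $W=W_\Psi(T_1,\dots,T_{m-1})$ in \eqref{moi} is defined by
\begin{equation}\label{form}
\trace(WT_m)=\Lambda_\Psi(T_1,\dots,T_m)=\int\Psi(\omega_1,\dots,\omega_m)\,T_1(\omega_1,\omega_2)\cdots T_m(\omega_m,\omega_1),
\end{equation}
see \cite{JTT,CLS,C}. The form $\Lambda_\Psi$ is bounded on $\bS_2\times\dots\times\bS_2$. Its definition is symmetric under cyclic permutations of the variables and, by transposition, under reversal of their order.

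For $\alpha\in[0,1]^m$ put
$$
N_\alpha(\Psi)=\sup\big\{|\Lambda_\Psi(T_1,\dots,T_m)|:\ \operatorname{rank}T_j<\infty,\ \|T_j\|_{1/\alpha_j}\le1\big\}.
$$
Let $\|\Psi\|_{\fM_\alpha}$ be the same quantity for infinite multiplicity, i.e., for $\Omega_j=\X_j\times\N$, and let $\fM_\alpha$ be the space where it is finite. This is the multiplicatively bounded norm of \cite{CKV}; it dominates $N_\alpha(\Psi)$ whatever the multiplicities are. Both quantities are log-convex in $\alpha$ by multilinear interpolation \cite{BL}. The \emph{H\"older tuples} are the points of the simplex
$$
\Sigma=\{\alpha\in[0,1]^m:\ \alpha_1+\dots+\alpha_m=1\}.
$$
The tuple $(1/p_1,\dots,1/p_{m-1},1-1/r)$ corresponds to the estimate $\bS_{p_1}\times\dots\times\bS_{p_{m-1}}\to\bS_r$. In this notation the Haagerup tensor product is $\fM_{(0,\dots,0,1)}$, with equality of norms \cite{JTT,C}.

All estimates below are stated for finite rank operators. They extend by continuity to $\bS_p$, and to compact operators when $p=\infty$. For Haagerup integrands $W$ is separately weak-$*$ continuous, so there they extend to all bounded operators.

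It suffices to work with matrices (compare \cite{CKV}). Indeed, choose finite families of disjoint subsets of $\Omega_j$ of finite positive measure such that the projections $\Pi_{j,n}$ onto the spans of their indicators tend strongly to $I$. On the operators $\Pi_{j,n}T_j\Pi_{j+1,n}$ the form \eqref{form} is the form of the function $\Psi_n$, on a product of finite sets with counting measure, whose values are the averages of $\Psi$ over the cells. Hence $N_\alpha(\Psi)=\sup_nN_\alpha(\Psi_n)$. Using $\Pi_{j,n}\otimes I$ we also get $\|\Psi_n\|_{\fM_\alpha}\le\|\Psi\|_{\fM_\alpha}$. So a bound for $N_\beta(\Psi)$ in terms of $N_\alpha(\Psi)$ or $\|\Psi\|_{\fM_\alpha}$ need only be proved for finite sets. Applied with infinite multiplicity, it then bounds $\|\Psi\|_{\fM_\beta}$ in terms of $\|\Psi\|_{\fM_\alpha}$.

We use three standard inequalities. Let $2\le p<\infty$. For mutually orthogonal projections $R_i$ and independent random signs $\varepsilon_i$,
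\begin{equation}\label{cot}
\sum_i\|TR_i\|_p^p\le\|T\|_p^p,\qquad\sum_i\|A_i\|_p^p\le{\mathbb E}\Big\|\sum_i\varepsilon_iA_i\Big\|_p^p,
\end{equation}
and the first inequality also holds with $R_iT$ in place of $TR_i$. If $T=[T_{xy}]$ is a block matrix with $n$ block columns and $|\varphi|\le1$, then
\begin{equation}\label{schur}
\big\|[\varphi(x,y)T_{xy}]\big\|_p\le n^{|1/2-1/p|}\|T\|_p,\qquad1\le p\le\infty.
\end{equation}
Each is obtained by interpolation between $p=2$ and $p=\infty$, together with duality in \eqref{schur}.

\section{\bf Schatten--von Neumann estimates that follow from a single one}

Throughout this section $m\ge3$,
$$
\frac1r=\frac1{p_1}+\dots+\frac1{p_{m-1}}\le\frac12,\qquad\alpha=\Big(\frac1{p_1},\dots,\frac1{p_{m-1}},1-\frac1r\Big).
$$

\begin{thm}\label{A}
Let $\Psi\in\fM_\alpha$ and $\theta_1,\theta_2\in[0,1]$. Put
$$
\frac1p=\frac{1-\theta_1}{p_1}+\frac{\theta_1}2,\qquad
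\frac1q=\frac{1-\theta_2}{p_{m-1}}+\frac{\theta_2}2,\qquad
\frac1s=\frac1r+(\theta_1+\theta_2)\Big(\frac12-\frac1r\Big).
$$
Then
$$
\|W\|_s\le\|\Psi\|_{\fM_\alpha}\|T_1\|_p\,\|T_{m-1}\|_q\prod_{j=2}^{m-2}\|T_j\|_{p_j}.
$$
\end{thm}

For $r=\infty$ this is \eqref{AP}. For finite $r$ the exponent $s$ is in general larger than the H\"older exponent. The next theorem removes this loss above $2$, and needs the hypothesis only for the given spectral measures.

\begin{thm}\label{B}
Suppose that $p\le p_1$, $q\le p_{m-1}$ and
$$
\frac1s=\frac1p+\frac1q+\sum_{j=2}^{m-2}\frac1{p_j}<\frac12.
$$
Then, with $C$ depending only on the exponents,
$$
\|W\|_s\le CN_\alpha(\Psi)\|T_1\|_p\,\|T_{m-1}\|_q\prod_{j=2}^{m-2}\|T_j\|_{p_j}.
$$
\end{thm}

In both proofs the $\Omega_j$ are finite sets. We write $x=\omega_1$, $z=\omega_m$, and denote the standard basis vectors by $e_z$. If $T_1,\dots,T_{m-2}$ are fixed, there are matrices $X_z$ such that
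\begin{equation}\label{cols}
We_z=X_zT_{m-1}e_z .
\end{equation}

\medskip\noindent{\bf Proof of Theorem \ref{A}.}
By interpolation it suffices to consider $\theta_1,\theta_2\in\{0,1\}$. The case $(0,0)$ is the hypothesis. Testing it on matrices $T_{m-1}$ with one nonzero column gives $\|X_z\|\le N_\alpha(\Psi)\prod_{j\le m-2}\|T_j\|_{p_j}$. Summing the squared norms in \eqref{cols} yields the case $(0,1)$. The case $(1,0)$ is symmetric.

In the case $(1,1)$ we have to prove that
\begin{equation}\label{refl}
|\Lambda_\Psi(T_1,\dots,T_m)|\le\|\Psi\|_{\fM_\alpha}\|T_1\|_2\|T_{m-1}\|_2\|T_m\|_r\prod_{j=2}^{m-2}\|T_j\|_{p_j}.
\end{equation}
We move $T_m$ into the multiplicity space of the inner variables. Let $T_m(z,x)=\sum_i\sigma_if_i(z)\overline{g_i(x)}$, $\sigma_i>0$, be a Schmidt decomposition. Put $w_j=r/p_j$ if $r<\infty$, and $w_j=1/(m-1)$ if $r=\infty$. Then $\sum_{j<m}w_j=1$ and $\|\sigma^{w_j}\|_{p_j}=\|T_m\|_r^{w_j}$.

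Let $u(x)$ be the norm of the $x$th row of $T_1$, and $v(z)$ the norm of the $z$th column of $T_{m-1}$. With the convention $0/0=0$, put
$$
\widetilde T_1\big(x,(y,i)\big)=\frac{T_1(x,y)}{u(x)}\,\overline{g_i(x)}\,\sigma_i^{w_1},\qquad
\widetilde T_{m-1}\big((y,i),z\big)=\frac{T_{m-1}(y,z)}{v(z)}\,f_i(z)\,\sigma_i^{w_{m-1}},
$$
$$
\widetilde T_j=T_j\otimes\operatorname{diag}(\sigma_i^{w_j})\quad(2\le j\le m-2),\qquad\widetilde T_m(z,x)=v(z)u(x).
$$
Summing over $i$ shows that $\Lambda_\Psi(\widetilde T_1,\dots,\widetilde T_m)=\Lambda_\Psi(T_1,\dots,T_m)$.

The matrix $\widetilde T_1\widetilde T_1^*$ is the Schur product of a Gram matrix of vectors of norm at most $1$ and a positive matrix with nonzero eigenvalues $\sigma_i^{2w_1}$. Schur multiplication by such a Gram matrix is a contraction on $\bS_1$ and $\bS_\infty$, and hence on $\bS_{p_1/2}$. Therefore $\|\widetilde T_1\|_{p_1}\le\|T_m\|_r^{w_1}$. Likewise $\|\widetilde T_{m-1}\|_{p_{m-1}}\le\|T_m\|_r^{w_{m-1}}$. For the middle factors, $\|\widetilde T_j\|_{p_j}=\|T_j\|_{p_j}\|T_m\|_r^{w_j}$. Finally, $\widetilde T_m$ has rank at most one and norm $\|T_1\|_2\|T_{m-1}\|_2$. This proves \eqref{refl}. \bl

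\medskip\noindent{\bf Proof of Theorem \ref{B}.}
The essential point is a statement about linear maps that act column by column.

\begin{lem}\label{L}
Let $Z$ be a finite set, and let $X_z:H\to H'$, $z\in Z$, be operators between finite-dimensional Hilbert spaces. For $T:\ell^2(Z)\to H$ define $U(T)$ by $U(T)e_z=X_zTe_z$. Suppose that
$$
2<s\le r\le q\le\infty,\qquad\frac1r-\frac1q=\frac1s-\frac1t.
$$
If $\|U(T)\|_r\le\|T\|_q$ for all $T$, then $\|U(T)\|_s\le C\|T\|_t$ for all $T$, where $C$ depends only on the exponents.
\end{lem}

We deduce the theorem first. By \eqref{cols}, the lemma lets us replace $p_{m-1}$ by $q$ and $r$ by $r_1$, where $1/r_1=1/r+1/q-1/p_{m-1}\le1/s<1/2$. Now fix $T_2,\dots,T_{m-1}$. The map $T_1\mapsto W$ acts row by row, so after transposition the lemma lets us replace $p_1$ by $p$ and $r_1$ by $s$. \bl

\medskip\noindent{\bf Proof of Lemma \ref{L}.}
Put $1/u=1/r-1/q$, so that $u>2$. If $u=\infty$, then $\|X_z\|\le1$, so $U$ is a contraction on $\bS_2$ and we can interpolate. Thus we assume that $u<\infty$ and $s<r$. Then $r,t<\infty$.

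We use a greedy selection of the kind familiar from Pietsch's work on Weyl numbers \cite{Pi}. Successively choose $z_i\notin\{z_1,\dots,z_{i-1}\}$ and a unit vector $\xi_i\perp\xi_1,\dots,\xi_{i-1}$ so that $d_i=\|X_{z_i}\xi_i\|$ is as large as possible. When $Z$ or $H$ is exhausted, put $d_i=0$. The sequence $\{d_i\}$ is nonincreasing, and
\begin{equation}\label{greedy}
\|X_z\xi\|\le d_i\|\xi\|\quad\text{if }z\notin\{z_1,\dots,z_{i-1}\},\ \ \xi\perp\xi_1,\dots,\xi_{i-1}.
\end{equation}
Apply the hypothesis to $\sum\lambda_i\xi_ie_{z_i}^*$. By \eqref{cot}, $\|\{\lambda_id_i\}\|_{\ell^r}\le\|\lambda\|_{\ell^q}$ for all $\lambda$. Hence $\|d\|_{\ell^u}\le1$, and the sequence $\delta_i=2^{i/u}d_{2^i}$, $i\ge0$, has $\ell^u$ norm at most $2$.

Let $\|T\|_t=1$, and write $\sigma_1\ge\sigma_2\ge\cdots$ for singular values. Split $T=\sum_{k\ge0}A_k$, where $A_k$ is the part of the Schmidt decomposition with indices in $[2^k,2^{k+1})$. The sequence $\tau_k=2^{k/t}\sigma_{2^k}(T)$ has $\ell^t$ norm at most $2$. We estimate $U(A_k)$ in two ways.

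First, let $c_k=\|U(A_k)\|_r/\|A_k\|_q$, with $c_k=0$ if $A_k=0$. The $A_k$ have orthogonal ranges and orthogonal supports. Apply the hypothesis to $\sum\varepsilon_k\lambda_kA_k/\|A_k\|_q$ and use the second inequality in \eqref{cot}. We get $\|\{\lambda_kc_k\}\|_{\ell^r}\le\|\lambda\|_{\ell^q}$, so $\|c\|_{\ell^u}\le1$. Moreover,
\begin{equation}\label{high}
\|U(A_k)\|_r\le c_k2^{k/q}\sigma_{2^k}(T)=2^{-k(1/s-1/r)}c_k\tau_k.
\end{equation}

Second, let $k\le n$, and let $P_n$ be the projection onto the span of $e_{z_i}$, $i\le2^n$. For $i<k$ let $Q_i$ be the projection onto the span of $\xi_j$, $2^i\le j<2^{i+1}$, and put $Q_k=I-\sum_{i<k}Q_i$. For $i\le k$ the operator $Q_iA_k$ has rank at most $2^i$ and norm at most $\sigma_{2^k}(T)$. By \eqref{greedy},
\begin{equation}\label{low}
\|U(A_k)(I-P_n)\|_2\le\sum_{i\le k}d_{2^i}2^{i/2}\sigma_{2^k}(T)=2^{k(1/2-1/s)}b_k\tau_k,
\end{equation}
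where $b_k=\sum_{i\le k}2^{-(k-i)(1/2-1/u)}\delta_i$. Since $u>2$, we have $\|b\|_{\ell^u}\le C$.

Now write
$$
U(T)=\sum_{k\le n}U(A_k)P_n+\sum_{k\le n}U(A_k)(I-P_n)+\sum_{k>n}U(A_k).
$$
The first sum has rank at most $2^n$. Estimate the $2^n$th singular values of the other two by \eqref{low} and \eqref{high}. This gives
$$
2^{n/s}\sigma_{3\cdot2^n}(U(T))\le\sum_{k\le n}2^{-(n-k)(1/2-1/s)}b_k\tau_k+\sum_{k>n}2^{-(k-n)(1/s-1/r)}c_k\tau_k.
$$
Since $1/u+1/t=1/s$, the H\"older and Young inequalities show that the right-hand side has $\ell^s$ norm at most $C$. The first two singular values are at most $\|U(T)\|_r\le\|T\|_q\le1$. Hence $\|U(T)\|_s\le C$. \bl

\section{\bf The converse: no other H\"older estimate follows}

We write $\alpha\Rightarrow\beta$ if $\fM_\alpha\subset\fM_\beta$ for all spectral measures. Taking $\X_j=\N$ and using the closed graph theorem, we see that $\alpha\Rightarrow\beta$ forces
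\begin{equation}\label{cg}
N_\beta(\Psi)\le C\|\Psi\|_{\fM_\alpha}
\end{equation}
for all $\Psi$ on products of finite sets, with one constant $C$. By cyclic symmetry we may assume that the largest coordinate of $\alpha$ is the last one.

\begin{thm}\label{C}
Let $m\ge3$, $\alpha,\beta\in\Sigma$ and $\alpha_m=\max_j\alpha_j$.

{\rm(i)} If $\alpha_m\le1/2$, then $\alpha\Rightarrow\beta$ if and only if $\beta=\alpha$.

{\rm(ii)} If $1/2<\alpha_m<1$, then $\alpha\Rightarrow\beta$ if and only if
\begin{equation}\label{plane}
\beta_1\ge\alpha_1,\qquad\beta_{m-1}\ge\alpha_{m-1},\qquad\beta_j=\alpha_j\quad(2\le j\le m-2),
\end{equation}
and either $\beta_m>1/2$ or $\beta$ is one of the two points $(\frac12,0,\dots,0,\frac12)$, $(0,\dots,0,\frac12,\frac12)$.

{\rm(iii)} If $\alpha_m=1$, then $\alpha\Rightarrow\beta$ if and only if \eqref{plane} holds and $\beta_1,\beta_{m-1}\le1/2$.
\end{thm}

Part (iii) is the H\"older case of Theorems 3.1 and 4.1 of \cite{AP}. We call the two points in (ii) \emph{exceptional}.

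\medskip\Pf
In (ii), sufficiency follows from Theorem \ref{B} if $\beta_m>1/2$, and from Theorem \ref{A} with $(\theta_1,\theta_2)=(1,0)$ or $(0,1)$ at the exceptional points. In (iii) it follows from Theorem \ref{A}.

Assume now that $\alpha\Rightarrow\beta$. In the next three examples $\varphi(x,y)=e^{2\pi ixy/n}$. The variables that occur in $\Psi$ run over $\Z_n$, and the others take one value. The matrix $F=n^{-1/2}[\overline{\varphi(x,y)}]$ is unitary. We call a matrix \emph{flat} if its entries are equal and positive and its norm is $1$; it has rank one.

Let $\Psi=\varphi(x_j,x_{j+1})$, where $x_{m+1}=x_1$. By \eqref{schur} and H\"older's inequality, $\|\Psi\|_{\fM_\alpha}\le n^{|1/2-\alpha_j|}$. With $T_j=F$ and all other matrices flat, $\Lambda_\Psi=n^{1/2}$, so $N_\beta(\Psi)\ge n^{1/2-\beta_j}$. By \eqref{cg},
$$
\beta_j\ge\min\{\alpha_j,1-\alpha_j\},\qquad1\le j\le m.
$$
This proves (i). From now on $\alpha_m>1/2$, and so $\beta_j\ge\alpha_j$ for $j<m$.

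Let $m\ge4$ and $\Psi=\delta_{x_1x_m}\varphi(x_1,x_2)\varphi(x_{m-1},x_m)$. For any multiplicities, $W$ is block diagonal with $n$ blocks
$$
E_1(\{x\})T_1\Phi_xT_2\cdots T_{m-2}\Phi'_xT_{m-1}E_m(\{x\}),
$$
where $\Phi_x,\Phi_x'$ are unitary. Apply H\"older's inequality in each block, then in the variable $x$, and use \eqref{cot}. We obtain $\|\Psi\|_{\fM_\alpha}\le n^{\alpha_2+\dots+\alpha_{m-2}}$. With $T_1=T_{m-1}=F$, $T_m=I$ and the other matrices flat, $\Lambda_\Psi=n$. So $N_\beta(\Psi)\ge n^{\beta_2+\dots+\beta_{m-2}}$, and \eqref{plane} follows.

Let $\alpha_m=1$ and $\Psi=\delta_{x_1x_m}\varphi(x_1,x_2)$. Again $W$ is block diagonal, and $\|\Psi\|_{\fM_\alpha}\le1$. With $T_1=F$, $T_m=I$ and the other matrices flat, $\Lambda_\Psi=n^{1/2}$. Hence $\beta_1+\beta_m\ge1/2$, that is, $\beta_{m-1}\le1/2$. By symmetry $\beta_1\le1/2$. This proves (iii).

To finish (ii) we need a subtler example, which is constructed in \S\,5.

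\begin{lem}\label{key}
Let $r\ge4$ be an even integer. There is a constant $C_r$ with the following property. For every integer $h\ge2$ there is a function $\Psi$ on a product $X\times Y\times Z$ of finite sets such that
$$
\|\Psi\|_{\fM_{(1/r,\,0,\,1-1/r)}}\le C_r,\qquad N_{(1/2-b,\,b,\,1/2)}(\Psi)\ge\tfrac14h^{rb}\quad\text{for }0\le b\le\tfrac12.
$$
\end{lem}

Let $1/2<\alpha_m<1$. Suppose that $\beta_m=1/2$ and $\beta$ is not exceptional. Choose $i<m$ with $\alpha_i>0$. If all $\beta_{i'}$ with $i'\ne i$, $i'<m$ vanished, we would have $\beta_i=1/2>\alpha_i$. Then \eqref{plane} would give $i\in\{1,m-1\}$, and $\beta$ would be exceptional. So $\beta_{i'}>0$ for some such $i'$. Reversing the order of the variables if necessary, we may assume that $i<i'$. Then
$$
a=\alpha_1+\dots+\alpha_i>0,\qquad b=\beta_{i+1}+\dots+\beta_{m-1}>0.
$$
Take an even $r\ge4$ with $1/r\le a$, and take $\Psi$ from Lemma \ref{key}. Put $\widetilde\Psi(x_1,\dots,x_m)=\Psi(x_1,x_{i+1},x_m)$, all inner variables running over $Y$. Then
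$$
W_{\widetilde\Psi}(T_1,\dots,T_{m-1})=W_\Psi(T_1\cdots T_i,\ T_{i+1}\cdots T_{m-1}).
$$
By H\"older's inequality and Theorem \ref{B},
$$
\|\widetilde\Psi\|_{\fM_\alpha}\le\|\Psi\|_{\fM_{(a,\,1-a-\alpha_m,\,\alpha_m)}}\le C,
$$
with $C$ independent of $h$. On the other hand, the polar decomposition factorizes any matrix with equality in H\"older's inequality. Hence $N_\beta(\widetilde\Psi)\ge N_{(1/2-b,b,1/2)}(\Psi)\ge h^{rb}/4$. This contradicts \eqref{cg} as $h\to\infty$.

Finally, suppose that $\beta_m<1/2$. The set $\{\gamma\in\Sigma:\alpha\Rightarrow\gamma\}$ is convex by interpolation. By Theorem \ref{B} it contains a point $\gamma$ with $\gamma_1,\gamma_{m-1}>0$ and $\gamma_m>1/2$. The segment from $\gamma$ to $\beta$ then contains a nonexceptional point with last coordinate $1/2$, which we have just ruled out. \bl

\section{\bf The counterexample at the Hilbert--Schmidt endpoint}

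In this section we prove Lemma \ref{key}. The integrand is a sum of $L$ pieces living at widely separated scales. Their contributions add up in $\bS_2$. A sparse random graph prevents them from adding up in $\bS_r$, whatever the multiplicities are.

\medskip\noindent{\bf The construction.}
Put
$$
J=h^r,\qquad L=h^{r-2},\qquad\kappa=L^{2r},\qquad M=\kappa^L,\qquad K=JM.
$$
Note that $J^{1/2-1/r}=L^{1/2}$. Let $n$ be a large integer, $k=Kn$ and $d=n^{1/(2r)}$.

\begin{lem}\label{graph}
For all sufficiently large $n$ there are a set $X\subset\{1,\dots,k\}$ with $|X|\ge k/2$ and a function $\chi$ on $X\times\Z_n$ with $|\chi|\in\{0,1\}$ whose support $G$, regarded as a bipartite graph, has the following properties.

{\rm(a)} $G$ has no cycles of length at most $r$.

{\rm(b)} Each $x\in X$ has between $d/2$ and $2d$ neighbours, and each $w\in\Z_n$ has at most $2Kd$ neighbours.

{\rm(c)} For $1\le j,j'\le M$, the matrix
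$$
e_{jj'}(x,w)=\frac1d\,\overline{\chi(x,w)}^{\,j}\chi(x,w)^{j'}-\frac{\delta_{jj'}}n
$$
has operator norm at most $d^{-1/4}$.
\end{lem}

We postpone the proof to the end of the section.

Let $Z=\Z_M\times\Z_n$. We write its points as $z=(j,w)$ with $1\le j\le M$. For $0\le\ell\le L$, let $\Gamma_\ell$ be the group of characters of $Z$ that depend only on $w$ and on $j\bmod\kappa^\ell$. It has $n_\ell=\kappa^\ell n$ elements. Put
$$
Y_\ell=(\Gamma_\ell\setminus\Gamma_{\ell-1})\times\{1,\dots,J\},\qquad Y=Y_1\cup\dots\cup Y_L,
$$
and let $\gamma_y$ be the first coordinate of $y\in Y$. Then $Jn_\ell/2\le|Y_\ell|\le Jn_\ell$ and $|Y|\le k$. Using columns of the $k\times k$ Fourier matrix, choose a matrix $\varphi$ on $\{1,\dots,k\}\times Y$ with unimodular entries and orthogonal columns. Define
$$
\Psi(x,y,z)=(Ld\kappa^\ell)^{-1/2}\chi(x,w)^j\,\varphi(x,y)\,\gamma_y(z),\qquad x\in X,\quad y\in Y_\ell,\quad z=(j,w).
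$$

\medskip\noindent{\bf The lower bound.}
Let $a=1/2-b$. For $y\in Y_\ell$ put
$$
T_1(x,y)=k^{-1/2}(Jn_\ell)^{-a}\,\overline{\varphi(x,y)},\qquad
T_2(y,z)=(JMn)^{-1/2}n_\ell^{-b}\,\overline{\gamma_y(z)}.
$$
Before the rows outside $X$ are deleted, the singular values of $T_1$ are $(Jn_\ell)^{-a}$, with multiplicities $|Y_\ell|\le Jn_\ell$. The nonzero singular values of $T_2$ are $n_\ell^{-b}$, with multiplicities $|Y_\ell|/J\le n_\ell$. Hence $\|T_1\|_{1/a}\|T_2\|_{1/b}\le L^{a+b}=L^{1/2}$.

If $(x,w)\in G$, all terms in the sum defining $W(x,z)$ have the same argument. Therefore
$$
|W(x,z)|=\sum_{\ell=1}^L\frac{|Y_\ell|\,J^{-a}n_\ell^{-1/2}}{(Ld\kappa^\ell\,kJMn)^{1/2}}\ge\frac{J^b}2\Big(\frac L{dkM}\Big)^{1/2}.
$$
There are $M|G|\ge Mkd/4$ such entries. So $\|W\|_2\ge J^bL^{1/2}/4$, which is the required lower bound.

\medskip\noindent{\bf The upper bound.}
Let $P_x$, $Q_y$, $R_z$ be the projections of three spectral measures on $X$, $Y$, $Z$, with arbitrary finite multiplicities. Let $\|T_1\|_r\le1$ and $\|T_2\|\le1$. Put
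$$
Q^\ell=\sum_{y\in Y_\ell}Q_y,\qquad R^w=\sum_jR_{(j,w)},\qquad
\Phi_x=\sum_y\varphi(x,y)Q_y,\qquad D_z=\sum_y\gamma_y(z)Q_y,
$$
$$
S=\sum_{x}\sum_\ell\kappa^{-\ell/2}P_xT_1\Phi_xQ^\ell,\qquad V_z=D_zT_2R_z.
$$
The $\Phi_x$ and $D_z$ are unitary, the $V_z$ are contractions, and $Q^\ell D_{(j,w)}$ depends only on $w$ and $j\bmod\kappa^\ell$. We have
$$
W=(Ld)^{-1/2}\sum_{x}\sum_{z=(j,w)}\chi(x,w)^jP_xSV_z.
$$

\emph{Step 1: reduction to rows and columns.} We claim that
\begin{equation}\label{rc}
\|W\|_r\le c_r\max\Big\{\Big(\sum_x\|P_xW\|_r^r\Big)^{1/r},\Big(\sum_w\|WR^w\|_r^r\Big)^{1/r}\Big\}.
\end{equation}
This use of large girth is known, see Neuwirth \cite{N}. The blocks $P_xWR^w$ vanish outside $G$, so $\trace(W^*W)^{r/2}$ is a sum over closed walks of length $r$ in $G$. By (a), such a walk lies in a tree, and so traverses each edge an even number of times. Hence $\|W\|_r$ is unchanged when the blocks are multiplied by signs. Now \eqref{rc} follows by applying to the blocks the inequality of Lust-Piquard \cite{LP}, valid for $2\le r<\infty$:
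$$
\Big({\mathbb E}\Big\|\sum\varepsilon_iA_i\Big\|_r^r\Big)^{1/r}\le c_r\max\Big\{\Big\|\Big(\sum A_iA_i^*\Big)^{1/2}\Big\|_r,\Big\|\Big(\sum A_i^*A_i\Big)^{1/2}\Big\|_r\Big\}.
$$

\emph{Step 2: the rows.} We have
$$
P_xW=(Ld)^{-1/2}P_xT_1\Phi_x\sum_\ell\kappa^{-\ell/2}F_\ell,\qquad F_\ell=\sum_{z=(j,w)}\chi(x,w)^jQ^\ell D_zT_2R_z.
$$
By (b), the points $z$ that contribute to $F_\ell$ fall into at most $2d\kappa^\ell$ classes on which $Q^\ell D_z$ is constant. Each class contributes a contraction, and these contractions have orthogonal supports. So $\|F_\ell\|^2\le2d\kappa^\ell$. The $F_\ell$ have orthogonal ranges, and hence $\|P_xW\|_r\le\sqrt2\,\|P_xT_1\|_r$. By \eqref{cot}, the first term in the maximum in \eqref{rc} is at most $\sqrt2$.

\emph{Step 3: the columns.} Put $\rho=r/2\ge2$ and $B_x=S^*P_xS$. By the definition of $e_{jj'}$,
\begin{equation}\label{split}
|WR^w|^2=\frac1{Ln}\sum_jV_{(j,w)}^*S^*SV_{(j,w)}+\frac1L\sum_{j,j'}V_{(j,w)}^*\Big(\sum_xe_{jj'}(x,w)B_x\Big)V_{(j',w)}.
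\end{equation}
We estimate both terms in the norm of $\ell^\rho(\Z_n;\bS_\rho)$.

Consider the map $\{B_x\}\mapsto\{\sum_xe_{jj'}(x,w)B_x\}_w$. Its norm on $\ell^2(\bS_2)$ is at most $d^{-1/4}$ by (c), and its norm on $\ell^\infty(\bS_\infty)$ is at most $3K$ by (b). So its norm on $\ell^\rho(\bS_\rho)$ is at most $3Kd^{-1/r}$. Moreover,
$$
\sum_x\|B_x\|_\rho^\rho=\sum_x\|P_xS\|_r^r\le\sum_x\|P_xT_1\|_r^r\le1.
$$
Thus the second term in \eqref{split} has norm at most $3KM^2d^{-1/r}$. This is at most $1$ when $n$ is large.

For the first term put $\widetilde S=(Ln)^{-1/2}n^{1/r}S$ and $S_\ell=\widetilde SQ^\ell$. The sum over $j$ is block diagonal, so the $\rho$th power of its norm equals
$$
\frac1n\sum_w\sum_j\|V_{(j,w)}^*\widetilde S^*\widetilde SV_{(j,w)}\|_\rho^\rho.
$$
Fix $w$ and write $V_j=V_{(j,w)}$. We shall show that
\begin{equation}\label{main}
\Big(\sum_j\|V_j^*\widetilde S^*\widetilde SV_j\|_\rho^\rho\Big)^{1/\rho}\le2.
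\end{equation}
By \eqref{schur} and the identity $J^{1/2-1/r}=L^{1/2}$,
\begin{equation}\label{Sl}
\|S_\ell\|_r\le(Ln)^{-1/2}n^{1/r}\kappa^{-\ell/2}(J\kappa^\ell n)^{1/2-1/r}\|T_1Q^\ell\|_r=\kappa^{-\ell/r}\|T_1Q^\ell\|_r.
\end{equation}
Also, for every operator $A$ and $2\le p<\infty$,
\begin{equation}\label{classes}
\sum_j\|V_j^*Q^\ell A\|_p^p\le\kappa^\ell\|A\|_p^p.
\end{equation}
Indeed, $V_j^*Q^\ell=R_{(j,w)}T_2^*(Q^\ell D_{(j,w)})^*$, and we can apply \eqref{cot} within each residue class modulo $\kappa^\ell$.

Expand $\widetilde S^*\widetilde S=\sum_{\ell,\ell'}S_\ell^*S_{\ell'}$. If $\ell<\ell'$, then \eqref{classes} and \eqref{Sl} give
$$
\Big(\sum_j\|V_j^*S_\ell^*S_{\ell'}V_j\|_\rho^\rho\Big)^{1/\rho}\le\kappa^{2\ell/r}\kappa^{-(\ell+\ell')/r}\le\kappa^{-1/r}=L^{-2}.
$$
The terms with $\ell>\ell'$ are the adjoints of these. So the terms with $\ell\ne\ell'$ contribute at most $1$ to \eqref{main}.

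The remaining part $A=\sum_\ell|S_\ell|^2$ is positive and block diagonal, so $A^\rho=\sum_\ell|S_\ell|^r$. Jensen's inequality, applied in an eigenbasis of $V_j^*AV_j$, gives $\trace(V_j^*AV_j)^\rho\le\trace V_j^*A^\rho V_j$. By \eqref{classes} with $p=2$, \eqref{Sl} and \eqref{cot},
$$
\sum_j\|V_j^*AV_j\|_\rho^\rho\le\sum_\ell\sum_j\big\|V_j^*|S_\ell|^\rho\big\|_2^2\le\sum_\ell\kappa^\ell\|S_\ell\|_r^r\le\sum_\ell\|T_1Q^\ell\|_r^r\le1.
$$
This proves \eqref{main}.

Thus $(\sum_w\|WR^w\|_r^r)^{2/r}\le3$. By \eqref{rc} and Step 2, $\|W\|_r\le\sqrt3\,c_r$. Lemma \ref{key} is proved. \bl

\medskip\noindent{\bf Proof of Lemma \ref{graph}.}
We use the deletion method of Erd\H os \cite{E}. Let $\chi(x,w)$, $1\le x\le k$, $w\in\Z_n$, be independent. Each is $0$ with probability $1-d/n$, and otherwise uniformly distributed on the unit circle. Since $d$ is a power of $n$ and $K$ is fixed, Chernoff's inequality shows that (b) holds with probability tending to $1$.

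The entries of the $k\times n$ matrix $d\,e_{jj'}$ are independent, centred, bounded by $1$, and have variance at most $d/n$. For such a matrix the matrix Bernstein inequality \cite[Theorem 1.6]{T} states that
$$
{\mathbb P}\big\{\|d\,e_{jj'}\|\ge t\big\}\le(k+n)\exp\Big(-\frac{t^2/2}{Kd+t/3}\Big).
$$
Taking $t=d^{3/4}$, we see that (c) holds for all $j,j'$ with probability tending to $1$.

The expected number of cycles of length $2i\le r$ is at most $(kn)^i(d/n)^{2i}\le K^{r/2}\sqrt n$. So with probability tending to $1$ there are at most $k/2$ cycles of length at most $r$. Delete one vertex $x$ from each of them, and let $X$ be what remains. Deleting rows preserves (b) and (c). \bl

\section{\bf Haagerup-like tensor products and further remarks}

For $m=3$, the Haagerup-like tensor products of the first and second kind \cite{ANP,AP} are cyclic rearrangements of the Haagerup tensor product. In our notation they are $\fM_{(1,0,0)}$ and $\fM_{(0,1,0)}$. Rotating Theorems \ref{B} and \ref{C} extends their Schatten--von Neumann properties \cite[Theorems 5.1 and 5.2]{AP} in the same way. We state the version that corresponds to the first kind.

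\begin{thm}
Let $1\le p_0<2$ and $1/r_0=1/p_0+1/q_0\le1$. Suppose that a triple operator integral is bounded from $\bS_{p_0}\times\bS_{q_0}$ to $\bS_{r_0}$. Then it is bounded from $\bS_p\times\bS_q$ to $\bS_r$ whenever
$$
\frac1r=\frac1p+\frac1q,\qquad p<2,\qquad q\le q_0,\qquad r\ge r_0.
$$
If $p_0>1$, no other H\"older estimate follows in general, except $\bS_2\times\bS_\infty\to\bS_2$ when $q_0=\infty$ and $\bS_2\times\bS_2\to\bS_1$ when $r_0=1$.
\end{thm}

\Pf Apply Theorems \ref{B} and \ref{C}(ii) to the function $(x_2,x_3,x_1)\mapsto\Psi(x_1,x_2,x_3)$ and the tuple $(1/q_0,\,1-1/r_0,\,1/p_0)$. \bl

\medskip
Our proofs also classify the implications $N_\alpha(\Psi)<\infty\Longrightarrow N_\beta(\Psi)<\infty$, in which the hypothesis concerns only the given spectral measures. Parts (i) and (ii) of Theorem \ref{C} are unchanged, because the only positive result that uses multiplicity is \eqref{refl}. In part (iii) the range shrinks to $\beta_1+\beta_{m-1}\le1/2$. To see this, take $\Psi=e^{2\pi ix_1x_m/n}$ with one-point inner sets. Then $N_{(0,\dots,0,1)}(\Psi)\le1$, while $N_\beta(\Psi)\ge n^{1/2-\beta_m}$.

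Finally, Theorem \ref{C} concerns H\"older tuples. For $2<r<\infty$, Theorem \ref{A} gives non-H\"older estimates with values in $\bS_s$, $s<2$. We have not determined the full range of such non-H\"older estimates.

\begin{thebibliography}{CKV}

\bibitem[ANP]{ANP} A.B. Aleksandrov, F.L. Nazarov and V.V. Peller, {\it Functions of noncommuting self-adjoint operators under perturbation and estimates of triple operator integrals}, Adv. Math. {\bf295} (2016), 1--52.

\bibitem[AP]{AP} A.B. Aleksandrov and V.V. Peller, {\it Multiple operator integrals, Haagerup and Haagerup-like tensor products, and operator ideals}, Bull. London Math. Soc. {\bf49} (2017), 463--479; arXiv:1603.04910.

\bibitem[BL]{BL} J. Bergh and J. L\"ofstr\"om, {\it Interpolation spaces}, Springer, 1976.

\bibitem[BS]{BS} M.S. Birman and M.Z. Solomyak, {\it Double Stieltjes operator integrals}, Problems of Math. Phys., Leningrad Univ. {\bf1} (1966), 33--67.

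\bibitem[CKV]{CKV} M. Caspers, A. Krishnaswamy-Usha and G. Vos, {\it Multilinear transference of Fourier and Schur multipliers acting on non-commutative $L_p$-spaces}, arXiv:2206.00549.

\bibitem[C]{C} C. Coine, {\it Complete boundedness of multiple operator integrals}, arXiv:1908.07879.

\bibitem[CLS]{CLS} C. Coine, C. Le Merdy and F. Sukochev, {\it When do triple operator integrals take value in the trace class?}, Ann. Inst. Fourier {\bf71} (2021), 1393--1448.

\bibitem[E]{E} P. Erd\H os, {\it Graph theory and probability}, Canad. J. Math. {\bf11} (1959), 34--38.

\bibitem[JTT]{JTT} K. Juschenko, I.G. Todorov and L. Turowska, {\it Multidimensional operator multipliers}, Trans. Amer. Math. Soc. {\bf361} (2009), 4683--4720.

\bibitem[LP]{LP} F. Lust-Piquard, {\it In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$}, C. R. Acad. Sci. Paris {\bf303} (1986), 289--292.

\bibitem[N]{N} S. Neuwirth, {\it Cycles and 1-unconditional matrices}, Proc. London Math. Soc. {\bf93} (2006), 761--790.

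\bibitem[Pe1]{Pe1} V.V. Peller, {\it Multiple operator integrals and higher operator derivatives}, J. Funct. Anal. {\bf233} (2006), 515--544.

\bibitem[Pe2]{Pe2} V.V. Peller, {\it Commutator estimates for functions of noncommuting self-adjoint operators}, arXiv:2608.16731.

\bibitem[Pi]{Pi} A. Pietsch, {\it Weyl numbers and eigenvalues of operators in Banach spaces}, Math. Ann. {\bf247} (1980), 149--168.

\bibitem[T]{T} J.A. Tropp, {\it User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. {\bf12} (2012), 389--434.

\end{thebibliography}

\end{document}
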